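\documentclass[a4paper,12pt]{article}
\usepackage[text={6.8in,9.3in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\Dxa}{{}_xD_\delta^\alpha}
\newcommand{\Step}[1]{\medskip\noindent{\bf Step #1.}\ }

\title{A short proof of regularity and strict positivity of densities\\
for the nonlinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize\textbf{Abstract:}
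Chen, Hu and Nualart found a necessary and sufficient condition for the solution of the stochastic fractional heat equation, started from a measure, to have a density, and a smooth one. We give a short proof of their theorem under the same hypotheses, without Malliavin calculus. We add to the equation $\theta$ times a bounded nonnegative drift, compensate by Girsanov's theorem, and integrate by parts in the real variable $\theta$. The negative moments needed for this come from a second moment estimate for one scalar martingale. With another drift, the same device proves their theorems on local smoothness and strict positivity of joint densities, the latter under weaker assumptions.
\end{minipage}
\end{center}

\section{Introduction}

Consider the stochastic fractional heat equation
\begin{equation}\label{E:SHE}
\begin{cases}
\left(\dfrac{\partial}{\partial t}-\Dxa\right)u(t,x)=\rho(t,x,u(t,x))\,\dot W(t,x),& t>0,\ x\in\R,\\
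u(0,\cdot)=\mu.
\end{cases}
\end{equation}
Here $\dot W$ is space-time white noise and $\Dxa$ is the Riesz--Feller operator of order $\alpha\in(1,2]$ and skewness $|\delta|\le 2-\alpha$. Its fundamental solution is the stable density
\[
G(t,x)=\frac1{2\pi}\int_\R\exp\left(i\xi x-t|\xi|^\alpha e^{-i\pi\delta\,\mathrm{sgn}(\xi)/2}\right)\ud\xi .
\]
The function $\rho(t,x,z)$ is continuous, $|\rho(t,x,z)|\le C(1+|z|)$, and $\rho'=\partial\rho/\partial z$ is bounded. Bounds and Lipschitz constants in $z$ are always uniform in $(t,x)$, and these two arguments are usually omitted. The signed measure $\mu$ satisfies
\begin{equation}\label{E:Init}
\begin{cases}
\displaystyle\sup_{y\in\R}\int_\R\frac{|\mu|(\ud z)}{1+|y-z|^{1+\alpha}}<\infty&\text{if }\alpha<2,\\[1em]
\displaystyle\int_\R e^{-cz^2}|\mu|(\ud z)<\infty\ \text{ for all }c>0&\text{if }\alpha=2.
\end{cases}
\end{equation}
We write $J_0(t,x)=(G(t,\cdot)*\mu)(x)$.

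Let us recall the earlier work. For the heat equation on an interval, with $\rho(0,x,u(0,x))\ne0$ at some point, Pardoux and Zhang \cite{PZ} proved that $u(t,x)$ has a density, and Mueller and Nualart \cite{MN} proved that it is smooth. Bally and Pardoux \cite{BP} treated joint densities and their positivity for bounded $\rho$. Chen, Hu and Nualart \cite{CHN} allowed all the initial data \eqref{E:Init} and found the exact condition. Their main theorem, which we reprove, is the following.

\begin{theorem}[{\cite[Theorem 1.1]{CHN}}]\label{T:Single}
Let $u$ be the solution to \eqref{E:SHE}, let $t>0$ and $x\in\R$, and set
\[
t_0:=\inf\Big\{s>0:\ \sup_{y\in\R}|\rho(s,y,J_0(s,y))|\ne0\Big\}.
\]
\begin{enumerate}
\item[(a)] If $\rho'$ is bounded and Lipschitz continuous in $z$, then the law of $u(t,x)$ is absolutely continuous if and only if $t>t_0$.
\item[(b)] If $\rho$ is infinitely differentiable in $z$ with bounded derivatives, then $u(t,x)$ has a smooth density if and only if $t>t_0$.
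\end{enumerate}
\end{theorem}

The proof in \cite{CHN} builds a localized Malliavin calculus, because the moments of $u$ are unbounded near $t=0$. It also needs a lower tail estimate for the spatial infimum of a linear equation, H\"older estimates up to time zero, and a reduction to nondegenerate initial data by conditioning at a stopping time. The only other treatment that we know, by Chen and Huang \cite{CH} for colored noise, follows the same plan. None of these four steps occurs below. Instead we add to \eqref{E:SHE} the drift
\[
\frac{\theta}{1+|x|}\,\frac{\rho^2}{1+\rho^2},\qquad 0\le\theta\le1,
\]
and call the solution $u_\theta$. This drift has three useful properties.
\begin{itemize}
\item It is $\rho$ times a square integrable function, so Girsanov's theorem removes it.
\item It is bounded, so the moments of the $\theta$-derivatives of $u_\theta$ are bounded whatever $\mu$ is.
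\item It is nonnegative and vanishes only where $\rho$ does. This will make $\partial_\theta u_\theta(t,x)$ positive, with all negative moments, when $t>t_0$.
\end{itemize}
Integration by parts in $\theta$ then proves Theorem \ref{T:Single}; see Section \ref{S:Single}.

A second choice of drift gives the other half of the title of \cite{CHN}.

\begin{theorem}\label{T:Joint}
Suppose that $\rho(t,x,z)=\rho(z)$ is smooth with bounded derivatives. For $t>0$ and $x_1<\dots<x_d$, the law of $(u(t,x_1),\dots,u(t,x_d))$ has a smooth density on $\{\rho\ne0\}^d$. This density is strictly positive at every point of $\{\rho\ne0\}^d$ in the support of the law.
\end{theorem}

The proof is in Section \ref{S:Joint}. The first assertion is \cite[Theorem 1.3]{CHN}. The second contains the positivity result \cite[Theorem 1.4]{CHN}, which assumes in addition that $\mu$ has a bounded density near each $x_j$ and that the point is interior to the support. We do not treat the global joint density under a cone condition \cite[Theorem 1.2]{CHN} or the tail rate in \cite[Theorem 1.5]{CHN}.

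The negative moments come from the following auxiliary result, proved in Section \ref{S:Neg}. It asks for no pointwise lower bound on the source.

\begin{theorem}\label{T:Neg}
Let $f,c,H$ be predictable random fields with $0\le f\le1$ and $|c|,|H|\le\Lambda$. Let $v$ be the mild solution to
\[
\left(\frac{\partial}{\partial t}-\Dxa\right)v=f+cv+Hv\,\dot W,\qquad v(0,\cdot)=0,
\]
and put $A=\int_0^t\int_\R G(t-s,x-y)f(s,y)\,\ud y\,\ud s$. Then $v(t,x)\ge0$ a.s., and for all $p\ge1$,
\[
\E\left[v(t,x)^{-p}\right]\le C\left(1+\E\left[A^{-5p}\right]\right),\qquad C=C(p,\Lambda,t,\alpha,\delta).
\]
\end{theorem}

Several of the ideas are classical. Adapted Girsanov perturbations as a substitute for Malliavin calculus are due to Bismut \cite{Bi}. Averaging over a finite-dimensional family of transformations appears in the work of Davydov, Lifshits and Smorodina \cite{DLS} and in the positivity criterion of \cite{BP}. Positivity of the linearized equation is the key to \cite{PZ,MN}. The counting of stopping times in Section \ref{S:Neg} comes from Mueller \cite{Mu} and \cite{MN}. We apply it to a weighted total mass in place of a spatial infimum; for the total mass martingale see, e.g., \cite{KKMS}. The Feynman--Kac approximation is in the manner of \cite{BC}, and the exponentially weighted norms in that of \cite{FK}. What we have not found elsewhere is the use of the above drift and the estimates in Theorem \ref{T:Neg} and Lemma \ref{L:A}.

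Apart from standard stochastic calculus \cite{DZ}, the proof of Theorem \ref{T:Single} quotes only the construction of $u$ and the tails of stable densities. Both are recalled in Section \ref{S:Pre}. Section \ref{S:Neg} deals with the linear equation and Section \ref{S:Drift} with the family $u_\theta$. Sections \ref{S:Single} and \ref{S:Joint} prove the theorems on densities. The letter $C$ stands for a finite constant that may change from line to line, and $\Norm{\cdot}_p$ is the norm of $L^p(\Omega)$.

\section{Preliminaries and notation}\label{S:Pre}

Fix $t>0$ and $x\in\R$. Random fields are indexed by $(0,t]\times\R$ and are predictable for a filtration $(\calF_s)$ that satisfies the usual conditions and for which $W$ is a white noise. Put
\[
g(s,y):=G(t-s,x-y),\qquad m(\ud s\,\ud y):=g(s,y)\,\ud s\,\ud y .
\]
The measure $m$ has total mass $t$, and the semigroup property reads
\begin{equation}\label{E:CK}
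\int_\R g(r,z)G(r-s,z-y)\,\ud z=g(s,y),\qquad s<r<t.
\end{equation}

\subsection{Fundamental solutions}

We have $G(s,y)=s^{-1/\alpha}G(1,s^{-1/\alpha}y)$, where $G(1,\cdot)$ is a continuous, strictly positive probability density. On each of the half-lines $y\ge0$ and $y\le0$, $G(1,y)$ lies between two positive multiples of one of the functions
\begin{equation}\label{E:Tails}
(1+|y|)^{-1-\alpha},\qquad (1+|y|)^{\frac{2-\alpha}{2\alpha-2}}\exp\left(-k|y|^{\frac{\alpha}{\alpha-1}}\right)\quad(k>0);
\end{equation}
see \cite[Section 2.5]{Zo}. The second occurs on both sides if $\alpha=2$, and on one side if $|\delta|=2-\alpha>0$. In particular $G(s,y)\le Cs^{-1/\alpha}$, and $G(1,\cdot)$ has a finite first moment.

For an integer $n\ge1$, let $g_n(r,z)=g(r,z)$ if $g(r,z)\ge2^{-10n}(t-r)^{-1/\alpha}$, and $g_n(r,z)=0$ otherwise. Then
\begin{equation}\label{E:Small}
\int_0^t\int_\R(g-g_n)^2\,\ud z\,\ud r\le 2^{-10n}\int_0^t(t-r)^{-1/\alpha}\ud r= C2^{-10n}.
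\end{equation}
Divide $[0,t]$ into $n$ intervals by the points $s_j=t-t(1-j/n)^{\alpha/(\alpha-1)}$, $0\le j\le n$. For $s<t$, let $s^+$ be the first $s_j$ strictly larger than $s$.

\begin{lemma}\label{L:Bridge}
There is a constant $C$ such that, with $\eta_n:=Cn^{-(1-1/\alpha)}$, for all $n\ge1$, $s\in[0,t)$ and $y\in\R$,
\[
\int_s^{s^+}\int_\R g_n(r,z)^2G(r-s,z-y)^2\,\ud z\,\ud r\le\eta_n\,g(s,y)^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{E:Tails}, the inequality $G(1,a)\le CG(1,a')$ holds, with $C$ independent of $n$, in two situations:
\begin{enumerate}
\item[(i)] $a'$ is reached from $a$ by a step of length at most $1$ in the direction of the origin;
\item[(ii)] $G(1,a)\ge2^{-10n}$ and $|a'-a|\le n^{-1/\alpha}$.
\end{enumerate}
Only (ii) for the second type of tail needs comment. There $|a|\le Cn^{1-1/\alpha}$, so the derivative of $|y|^{\alpha/(\alpha-1)}$ is $O(n^{1/\alpha})$ between $a$ and $a'$.

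Suppose that $g_n(r,z)\ne0$. Consider the interval that starts at $z$, points towards $y$, and has length $\min\{r-s,(t-r)/n\}^{1/\alpha}$. By scaling, (i) and (ii) give
\[
g(r,z)G(r-s,z-y)\le Cg(r,z')G(r-s,z'-y)
\]
for all $z'$ in this interval. Integrating in $z'$ and using \eqref{E:CK}, we get
\[
g_n(r,z)G(r-s,z-y)\le C\left[(r-s)^{-1/\alpha}+n^{1/\alpha}(t-r)^{-1/\alpha}\right]g(s,y).
\]
Apply this to one factor of the square and \eqref{E:CK} to the other. Since $s^+-s\le C/n$ and $\int_s^{s^+}(t-r)^{-1/\alpha}\ud r\le C/n$, the integral of the bracket over $[s,s^+]$ is at most $Cn^{-(1-1/\alpha)}$.
\end{proof}

\subsection{Some moment bounds}

For a random field $X$, write
\begin{align*}
(G\star X)(r,z)&:=\int_0^r\int_\R G(r-s,z-y)X(s,y)\,\ud y\,\ud s,\\
(G\diamond X)(r,z)&:=\int_0^r\int_\R G(r-s,z-y)X(s,y)\,W(\ud s,\ud y).
\end{align*}
The inequalities of Burkholder--Davis--Gundy, Minkowski and Jensen give, for $p,q\ge2$,
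\begin{equation}\label{E:BDG}
\Norm{(G\diamond X)(r,z)}_p^q\le C\int_0^r\int_\R(r-s)^{-1/\alpha}G(r-s,z-y)\Norm{X(s,y)}_p^q\,\ud y\,\ud s .
\end{equation}
Equation \eqref{E:SHE} means that
\begin{equation}\label{E:Mild}
u=J_0+G\diamond\rho(u).
\end{equation}
Its solution is the limit, at each point and in each $L^p(\Omega)$, of the Picard iterates started from $J_0$ \cite{CDa,CDb}. The dependence of $\rho$ on $(t,x)$ plays no role in that construction. From now on we fix $q\in(2,1+\alpha)$.

\begin{lemma}\label{L:Mom}
We have $J_0\in L^q(m)$, and $\int\Norm{u}_p^q\,\ud m<\infty$ for all $p\ge2$. Any solution of \eqref{E:Mild} with the latter property agrees a.s.\ with $u$ at $(t,x)$.
\end{lemma}

\begin{proof}
By Minkowski's inequality, the bound $G(s,\cdot)^q\le Cs^{-(q-1)/\alpha}G(s,\cdot)$ and \eqref{E:CK},
\[
\int_\R g(s,y)|J_0(s,y)|^q\,\ud y\le Cs^{-(q-1)/\alpha}\left(\int_\R G(t,x-z)^{1/q}\,|\mu|(\ud z)\right)^q .
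\]
The last integral is finite by \eqref{E:Init}. For $\alpha=2$ this is immediate. For $\alpha<2$ it holds because $\sup_y|\mu|([y,y+1])<\infty$ and $(1+\alpha)/q>1$. As $q-1<\alpha$, we get $J_0\in L^q(m)$.

By \eqref{E:BDG} and \eqref{E:CK},
\[
\int e^{-\beta s}\Norm{G\diamond X}_p^q\,\ud m\le C\beta^{-(1-1/\alpha)}\int e^{-\beta s}\Norm{X}_p^q\,\ud m .
\]
So for large $\beta$ the Picard map is a contraction for the norm $(\int e^{-\beta s}\Norm{X}_p^q\,\ud m)^{1/q}$. The iterates are bounded in this norm, hence so is $u$, by Fatou's lemma. Two solutions of finite norm agree almost everywhere, and then at $(t,x)$ by \eqref{E:Mild}.
\end{proof}

Let $\X$ be the space of random fields with $N_p(X):=\sup_{s,y}\Norm{X(s,y)}_p<\infty$ for all $p\ge2$, with the topology of these norms. By H\"older's inequality, multiplication is continuous in $\X$. Let $\lambda\ge0$ be a bounded deterministic function of time. Only $\lambda\equiv1$ is needed for Theorem \ref{T:Single}.

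\begin{lemma}\label{L:Fix}
Let $a_1(s,y,z)$ and $a_2(s,y,z)$ be predictable and $\Lambda$-Lipschitz in $z$, with $a_1(0),a_2(0)\in\X$. Then the equation $V=G\star(\lambda a_1(V))+G\diamond a_2(V)$ has a unique solution in $\X$, and
\[
N_p(V)\le C\left[N_p(a_1(0))+N_p(a_2(0))\right],
\]
where $C$ depends only on $p$, $\Lambda$, $t$, $G$ and $\int_0^t\lambda$.
\end{lemma}

\begin{proof}
Use the norm $\sup_{s,y}\exp(-\beta s-4\Lambda\int_0^s\lambda)\Norm{X(s,y)}_p$, which is equivalent to $N_p$. For this norm, $X\mapsto\Lambda\,G\star(\lambda X)$ has operator norm at most $1/4$. By \eqref{E:BDG}, so does $X\mapsto\Lambda\,G\diamond X$ when $\beta$ is large. Now apply the contraction principle.
\end{proof}

\section{Negative moments: Proof of Theorem \ref{T:Neg}}\label{S:Neg}

Fix $H$, and denote by $v[f,c]\in\X$ the solution of $v=G\star(f+cv)+G\diamond(Hv)$. It is linear in $f$. We first need a comparison principle.

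\begin{lemma}\label{L:Comp}
If $0\le f\le1$ and $|c|,|H|\le\Lambda$, then $v[f,c]\ge e^{-\Lambda t}v[f,0]\ge0$ a.s.\ at each point.
\end{lemma}

\begin{proof}
Let $\phi_\epsilon\ge0$ be an even mollifier. Let $S$ be a L\'evy process, independent of everything else, such that $S_r$ has density $G(r,\cdot)$. Given $(r,z)$, put $\pi_s=z-S_{r-s}$ for $s\le r$, and
\[
U_s=\int_0^s\int_\R\phi_\epsilon(\pi_\tau-y)H(\tau,y)\,W(\ud\tau,\ud y).
\]
For a fixed path $\pi$, the scalar equation $\ud Y_s=[f(s,\pi_s)+c(s,\pi_s)Y_s]\,\ud s+Y_s\,\ud U_s$ with $Y_0=0$ has the solution
\[
Y_r=\int_0^rf(s,\pi_s)\exp\left(\int_s^rc(\tau,\pi_\tau)\,\ud\tau+U_r-U_s-\tfrac12\left(\langle U\rangle_r-\langle U\rangle_s\right)\right)\ud s .
\]
Let $v_\epsilon(r,z)$ be the average of $Y_r$ over $S$. The formula shows that $N_2(v_\epsilon)<\infty$ and that the fields $v_\epsilon$ satisfy the asserted inequalities. It remains to prove that $v_\epsilon\to v=v[f,c]$.

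The variable $\pi_s$ has density $G(r-s,z-\cdot)$, and given $\pi_s=y$ the average of $Y_s$ is $v_\epsilon(s,y)$. Averaging the scalar equation therefore yields
\[
v_\epsilon(r,z)=\big(G\star(f+cv_\epsilon)\big)(r,z)+\int_0^r\int_\R\Big(\phi_\epsilon*\big[G(r-s,z-\cdot)v_\epsilon(s,\cdot)\big]\Big)(y)\,H(s,y)\,W(\ud s,\ud y).
\]
Convolution with $\phi_\epsilon$ is a contraction of $L^2(\R)$. Hence $\sup_\epsilon N_2(v_\epsilon)<\infty$, as in Lemma \ref{L:Fix}, and $\Delta_\epsilon=\Norm{v_\epsilon-v}_2^2$ satisfies
\[
\Delta_\epsilon(r,z)\le C\int_0^r\int_\R\frac{G(r-s,z-y)}{(r-s)^{1/\alpha}}\Delta_\epsilon(s,y)\,\ud y\,\ud s+C\,\E\int_0^r\Norm{\phi_\epsilon*K_s-K_s}_{L^2(\R)}^2\ud s,
\]
where $K_s=G(r-s,z-\cdot)v(s,\cdot)$. Let $\epsilon\to0$ along a sequence. The last term tends to zero by dominated convergence. So the bounded function $\limsup\Delta_\epsilon$ satisfies the inequality without that term, and it vanishes by Gronwall's lemma.
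\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Neg}]
By Lemma \ref{L:Comp} we may assume that $c=0$. We will show that for every $p\ge2$,
\begin{equation}\label{E:Goal}
\bbP\left(v(t,x)<16^{-n},\ A\ge2^{-n}\right)\le C_p2^{-pn},\qquad n\ge1 .
\end{equation}
With $5p$ in place of $p$, this gives $\bbP(v(t,x)<16^{-n})\le2^{-5pn}(C+\E[A^{-5p}])$. The theorem follows on multiplying by $16^{pn}$ and summing. In proving \eqref{E:Goal} we may take $n$ so large that $\Lambda^2\eta_n\le1/2$.

Define the continuous processes
\[
A_s=\int_0^s\int_\R gf\,\ud y\,\ud r,\qquad M_s=A_s+\int_0^s\int_\R gHv\,W(\ud r,\ud y).
\]
Then $A_t=A$ and $M_t=v(t,x)$. By the stochastic Fubini theorem and \eqref{E:CK},
\begin{equation}\label{E:Mass}
M_s=\int_\R g(s,y)v(s,y)\,\ud y\ge0,\qquad s<t.
\end{equation}
We show that $M$ is likely to reach the level $\ell=4^{-n}$, and then unlikely to be halved $2n$ times.

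\Step{1} Let $\sigma_0$ be the first time at which $M=\ell$, with $\sigma_0=\infty$ if there is none in $[0,t]$. The process $(2\ell-M_s)e^{A_s/(2\ell)}$ has drift $-M_se^{A_s/(2\ell)}\,\ud A_s/(2\ell)\le0$, so it is a supermartingale. Stopping it at $\sigma_0\wedge t$ gives $\E\exp(A_{\sigma_0\wedge t}/(2\ell))\le2$. Hence
\begin{equation}\label{E:Reach}
\bbP\left(\sigma_0=\infty,\ A\ge2^{-n}\right)\le2\exp\left(-2^{n-1}\right).
\end{equation}

Now switch off the source at $\sigma_0$. Let $\tilde v=v[f\one_{\{s\le\sigma_0\}},0]$, and let $\tilde M$ be the corresponding process. By linearity and Lemma \ref{L:Comp}, $0\le\tilde v\le v$. So $M-\tilde M$ is nonnegative, and its value at $\sigma_0\wedge t$ has mean zero. Thus $\tilde M_{\sigma_0}=\ell$ on $\{\sigma_0\le t\}$. It remains to bound $\bbP(\sigma_0\le t,\ \tilde M_t<16^{-n})$. From here on we drop the tildes.

\Step{2} Put
\[
Q_s=\int_0^s\int_\R g^2v^2\,\ud y\,\ud r,\qquad Z_s=\E\left[\int_0^t\int_\R(g-g_n)^2v^2\,\ud y\,\ud r\,\middle|\,\calF_s\right].
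\]
After time $\sigma_0$, $M$ is a martingale with $\ud\langle M\rangle\le\Lambda^2\ud Q$. By Doob's inequality, \eqref{E:Small} and Lemma \ref{L:Fix},
\begin{equation}\label{E:Z}
\Big\|\sup_{s\le t}Z_s\Big\|_p\le C2^{-10n}.
\end{equation}
We claim that for every stopping time $\sigma\ge\sigma_0$,
\begin{equation}\label{E:Key}
\E\left[Q_{\sigma^+}-Q_\sigma\mid\calF_\sigma\right]\le2\eta_nM_\sigma^2+2Z_\sigma\qquad\text{on }\{\sigma<t\}.
\end{equation}
Approximating $\sigma$ from above by discrete stopping times, we need only prove this at a fixed time $s<t$, on the event $\{\sigma_0\le s\}$. Write $\E_s$ for expectation given $\calF_s$. On this event there is no source after time $s$, so the It\^o isometry gives, for $r>s$,
\[
\E_s\left[v(r,z)^2\right]\le\left(\int_\R G(r-s,z-y)v(s,y)\,\ud y\right)^2+\Lambda^2\int_s^r\int_\R G(r-\tau,z-y)^2\,\E_s\left[v(\tau,y)^2\right]\ud y\,\ud\tau .
\]
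Multiply by $g_n(r,z)^2$ and integrate over $[s,s^+]\times\R$. By Minkowski's inequality, Lemma \ref{L:Bridge} and $v\ge0$, the first term contributes at most
\[
\left(\int_\R\sqrt{\eta_n}\,g(s,y)v(s,y)\,\ud y\right)^2=\eta_nM_s^2 .
\]
By Lemma \ref{L:Bridge} again, the second contributes at most $\Lambda^2\eta_n\E_s[Q_{s^+}-Q_s]$. Since $g^2=g_n^2+(g-g_n)^2$, we obtain
\[
\E_s[Q_{s^+}-Q_s]\le\eta_nM_s^2+\tfrac12\E_s[Q_{s^+}-Q_s]+Z_s .
\]
As $\E[Q_t]<\infty$, this proves \eqref{E:Key}.

\Step{3} Let $\sigma_k$ be the first time after $\sigma_0$ at which $M=2^{-k}\ell$. For $0\le k<2n$, define
\[
B_k=\left\{\sigma_k<t,\ \ Z_{\sigma_k}\le2^{-8n}\eta_n,\ \ \sigma_{k+1}\le\sigma_k^+\right\}\in\calF_{\sigma_{k+1}} .
\]
On $B_k$, the martingale $M$ moves by $M_{\sigma_k}/2$ between the times $\sigma_k$ and $\sigma_{k+1}\wedge\sigma_k^+$, and $M_{\sigma_k}^2\ge2^{-8n}$. Chebyshev's inequality and \eqref{E:Key} therefore give
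\[
\bbP(B_k\mid\calF_{\sigma_k})\le16\Lambda^2\eta_n .
\]
By successive conditioning, any $n$ given events $B_k$ occur together with probability at most $(16\Lambda^2\eta_n)^n$.

Suppose that $\sigma_0\le t$, $M_t<16^{-n}$ and $\sup Z\le2^{-8n}\eta_n$. Then $\sigma_0<\dots<\sigma_{2n}<t$. At most $n$ of the $2n$ disjoint intervals $(\sigma_k,\sigma_{k+1})$ contain a point $s_j$, so at least $n$ of the events $B_k$ occur. There are at most $4^n$ ways to choose them. Using \eqref{E:Z}, we conclude that
\[
\bbP\left(\sigma_0\le t,\ M_t<16^{-n}\right)\le\left(64\Lambda^2\eta_n\right)^n+C\left(4^{-n}/\eta_n\right)^p\le C_p2^{-pn}.
\]
Together with \eqref{E:Reach}, this proves \eqref{E:Goal}.
\end{proof}

\section{Derivatives of $u(t,x)$ with respect to a drift}\label{S:Drift}

Assume that $\rho$ is as in case (a) or case (b) of Theorem \ref{T:Single}. Call a Borel function of $(s,y,z)$ \emph{admissible} if it is bounded and has the regularity in $z$ that is assumed of $\rho$ in that case. Put
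\[
w(y):=(1+|y|)^{-1}\in L^2(\R).
\]
Let $h(s,y,z)$ be an $\R^d$-valued function such that $h/w$ and $b:=\rho h$ are admissible. For $\theta\in\R^d$ with $|\theta|\le1$, consider
\begin{equation}\label{E:Theta}
u_\theta=J_0+G\star\big(\lambda\,\theta\cdot b(u_\theta)\big)+G\diamond\rho(u_\theta).
\end{equation}
This equation is solved by $u_\theta=u+V_\theta$, where $V_\theta\in\X$ is given by Lemma \ref{L:Fix} with $a_1(V)=\theta\cdot b(u+V)$ and $a_2(V)=\rho(u+V)-\rho(u)$. Here $a_1(0)$ is bounded and $a_2(0)=0$, so the size of $u$ is irrelevant. Define
\[
L_\theta:=\exp\left(-\int_0^t\int_\R\lambda\,\theta\cdot h(u_\theta)\,W(\ud s,\ud y)-\frac12\int_0^t\int_\R\big(\lambda\,\theta\cdot h(u_\theta)\big)^2\,\ud y\,\ud s\right).
\]

\begin{proposition}\label{P:Drift}
\begin{enumerate}
\item[(1)] The map $\theta\mapsto V_\theta\in\X$ is $C^1$ in case (a) and $C^\infty$ in case (b). Its derivatives have bounds that depend on $\lambda$ only through $\int_0^t\lambda$. The field $v=\partial V_\theta/\partial\theta_i$ solves
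\begin{equation}\label{E:Der}
v=G\star\big(\lambda\,[\,b_i(u_\theta)+\theta\cdot b'(u_\theta)\,v\,]\big)+G\diamond\big(\rho'(u_\theta)\,v\big).
\end{equation}
\item[(2)] For all points $x_1,\dots,x_d$ and all bounded Borel functions $\zeta$,
\begin{equation}\label{E:Girsanov}
\E\left[\zeta(u(t,x_1),\dots,u(t,x_d))\right]=\E\left[L_\theta\,\zeta(u_\theta(t,x_1),\dots,u_\theta(t,x_d))\right].
\end{equation}
In case (b), $\log L_\theta$ and $L_\theta$ are $C^\infty$ functions of $\theta$ with values in every $L^p(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider first a linear equation
\begin{equation}\label{E:Lin}
X=G\star\big(\lambda[f_1+cX]\big)+G\diamond(f_2+HX),
\end{equation}
in which $f_1,f_2,c,H$ are $C^n$ functions of $\theta$ with values in $\X$, and $c,H$ are uniformly bounded. We claim that $X$ is $C^n$. An increment $\Delta X=X_{\theta'}-X_\theta$ solves \eqref{E:Lin} with coefficients $c_\theta,H_\theta$ and sources $\Delta f_1+(\Delta c)X_{\theta'}$ and $\Delta f_2+(\Delta H)X_{\theta'}$. By Lemma \ref{L:Fix}, $X$ is continuous. If $n\ge1$, the same lemma shows that the difference quotients converge, and that $\partial X$ solves \eqref{E:Lin} with sources $\partial f_1+(\partial c)X$ and $\partial f_2+(\partial H)X$. The claim follows by induction on $n$.

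Lemma \ref{L:Fix}, applied to $V_{\theta'}-V_\theta$, gives $N_p(V_{\theta'}-V_\theta)\le C|\theta'-\theta|$. Let $v$ solve \eqref{E:Der}. Since $b'$ and $\rho'$ are Lipschitz, Taylor's formula shows that $V_{\theta+\epsilon e_i}-V_\theta-\epsilon v$ solves \eqref{E:Lin} with $c=\theta\cdot b'(u_\theta)$, $H=\rho'(u_\theta)$ and sources that are $O(\epsilon^2)$ in $\X$. Hence $\partial V_\theta/\partial\theta_i=v$, and $v$ is continuous in $\theta$ by the claim.

In case (b), if $V_\theta$ is $C^n$, then so are $b(u_\theta)$, $b'(u_\theta)$ and $\rho'(u_\theta)$, by Taylor's formula and H\"older's inequality. By the claim $v$ is $C^n$, so $V_\theta$ is $C^{n+1}$. All the bounds come from Lemma \ref{L:Fix}.

(2) The stochastic integral in $L_\theta$ has quadratic variation at most $C|\theta|^2\int_0^t\lambda^2$. So $L_\theta$ has mean one and is bounded in every $L^p(\Omega)$. By Girsanov's theorem,
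\[
W^\theta(\ud s,\ud y)=W(\ud s,\ud y)+\lambda\,\theta\cdot h(u_\theta)\,\ud s\,\ud y
\]
is a white noise on $[0,t]\times\R$ under $\bbP_\theta=L_\theta\bbP$. Since $b=\rho h$, equation \eqref{E:Theta} is \eqref{E:Mild} driven by $W^\theta$. Moreover $\Norm{X}_{L^p(\bbP_\theta)}\le C\Norm{X}_{2p}$, so $u_\theta$ has the integrability of Lemma \ref{L:Mom} under $\bbP_\theta$. By that lemma, each $u_\theta(t,x_j)$ is the limit of the Picard iterates driven by $W^\theta$. This proves \eqref{E:Girsanov}.

In case (b), $h(u_\theta)/w$ is smooth with values in $\X$. Since $\lambda w$ is square integrable, $\log L_\theta$ is smooth with values in every $L^p(\Omega)$. The same then holds for $L_\theta$, because its moments are bounded.
\end{proof}

\section{Density at a single point: Proof of Theorem \ref{T:Single}}\label{S:Single}

In this section $d=1$, $\lambda\equiv1$, $\theta\in[0,1]$, and
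\[
h=\frac{w\rho}{1+\rho^2},\qquad b=\frac{w\rho^2}{1+\rho^2}\in[0,1].
\]
Both $h/w$ and $b$ are admissible. The hypothesis $t>t_0$ enters only through the next lemma. The point is that if $\rho(u_\theta)$ is small, then $u_\theta$ is close to $J_0$, whereas $\rho(J_0)$ is not small.

\begin{lemma}\label{L:A}
If $t>t_0$, then $A_\theta:=\int b(u_\theta)\,\ud m$ satisfies $\sup_\theta\E[A_\theta^{-p}]<\infty$ for all $p\ge1$.
\end{lemma}

\begin{proof}
\Step{1} We first prove the assertion for $\calE_t$ in place of $A_\theta$, where
\[
\calE_s:=\int_0^s\int_\R g\,\rho(u_\theta)^2\,\ud y\,\ud r .
\]
Since $t>t_0$, the continuous function $\rho(J_0)$ does not vanish identically on $(0,t)\times\R$. As $g>0$, the number $\kappa=\Norm{\rho(J_0)}_{L^2(m)}$ is positive. By the Lipschitz property of $\rho$,
\begin{equation}\label{E:Kappa}
\kappa\le\calE_t^{1/2}+C\Norm{u_\theta-J_0}_{L^2(m)}.
\end{equation}
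Let $\tau=t\wedge\inf\{s:\calE_s\ge\epsilon\}$ and $Y=\rho(u_\theta)\one_{\{s\le\tau\}}$, so that $\int Y^2\ud m\le\epsilon$. On the event $\{\calE_t<\epsilon\}$ we have $\tau=t$, and hence
\[
u_\theta-J_0=\theta\,G\star(h(u_\theta)Y)+G\diamond Y .
\]
The square of the first term is at most $t\,G\star Y^2$, so by \eqref{E:CK} its $L^2(m)$-norm is at most $t\sqrt\epsilon$. The second term is the terminal value of an $L^2(m)$-valued martingale with quadratic variation
\[
\int_0^t\int_\R\left(\int_s^t\int_\R g(r,z)G(r-s,z-y)^2\,\ud z\,\ud r\right)Y(s,y)^2\,\ud y\,\ud s\le C\int Y^2\ud m\le C\epsilon .
\]
Here we used $G(r-s,\cdot)\le C(r-s)^{-1/\alpha}$ and \eqref{E:CK}. The Burkholder--Davis--Gundy inequality in Hilbert space gives $\E\Norm{G\diamond Y}_{L^2(m)}^p\le C\epsilon^{p/2}$. By \eqref{E:Kappa}, for all small $\epsilon$ and all $p\ge2$,
\[
\bbP(\calE_t<\epsilon)\le\bbP\left(C\Norm{G\diamond Y}_{L^2(m)}\ge\kappa/2\right)\le C_p\,\epsilon^{p/2},
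\]
uniformly in $\theta$.

\Step{2} Let $\nu=1/2-1/q\in(0,1)$. Since $b/w\le1$, we have $\rho^2=(b/w)(1+\rho^2)\le(b/w)^\nu(1+\rho^2)$. By H\"older's inequality,
\[
\calE_t\le A_\theta^{\nu}\left(\int w^{-1}\,\ud m\right)^{\nu}\left(\int\big(1+\rho(u_\theta)^2\big)^{q/2}\,\ud m\right)^{2/q}.
\]
The second factor is finite because $G(1,\cdot)$ has a first moment. The third has moments of all orders, uniformly in $\theta$, by Minkowski's inequality, Lemma \ref{L:Mom} and the bounds on $V_\theta$. The lemma now follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Single}]
If $t\le t_0$, then $\rho(J_0)=0$ on $(0,t)\times\R$, and all Picard iterates equal $J_0$ up to time $t$. So $u(t,x)$ is deterministic and has no density.

Let $t>t_0$ and put $F_\theta=u_\theta(t,x)$, so that $F_0=u(t,x)$. Equation \eqref{E:Der} has the form required in Theorem \ref{T:Neg}, with $f=b(u_\theta)$, $c=\theta b'(u_\theta)$ and $H=\rho'(u_\theta)$. By that theorem and Lemma \ref{L:A}, the derivative $F_\theta'$ is a.s.\ positive and
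\begin{equation}\label{E:NegDer}
\sup_{0\le\theta\le1}\E\left[(F'_\theta)^{-p}\right]<\infty\qquad\text{for all }p\ge1.
\end{equation}

(a) For nonnegative $\zeta\in C_c^\infty(\R)$, the chain rule gives
\[
\int_0^1\E\left[\zeta(F_\theta)F_\theta'\right]\ud\theta=\E\int_{F_0}^{F_1}\zeta(z)\,\ud z\le\int_\R\zeta(z)\,\ud z .
\]
So the measure $B\mapsto\int_0^1\E[\one_B(F_\theta)F'_\theta]\,\ud\theta$ is dominated by Lebesgue measure. If $B$ is a Borel null set, it follows that $\bbP(F_\theta\in B)=0$ for some $\theta$. Then $\bbP(F_0\in B)=0$ by \eqref{E:Girsanov}.

(b) Take $\phi\in C_c^\infty(0,1)$ with integral one, and define
\[
R_0(\theta)=\phi(\theta)L_\theta,\qquad R_{k+1}=\frac{\ud}{\ud\theta}\left(\frac{R_k}{F'_\theta}\right).
\]
By Proposition \ref{P:Drift} and \eqref{E:NegDer}, each $R_k$ is a smooth function, compactly supported in $(0,1)$, with values in every $L^p(\Omega)$. Average \eqref{E:Girsanov} against $\phi$ and integrate by parts $k$ times. For $\xi\ne0$ we get
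\[
\E\left[e^{i\xi u(t,x)}\right]=\int_0^1\E\left[e^{i\xi F_\theta}R_0(\theta)\right]\ud\theta=\left(\frac i\xi\right)^k\int_0^1\E\left[e^{i\xi F_\theta}R_k(\theta)\right]\ud\theta=O\left(|\xi|^{-k}\right).
\]
Since $k$ is arbitrary, $u(t,x)$ has a smooth density.
\end{proof}

\section{Smoothness and strict positivity of joint densities}\label{S:Joint}

For Theorem \ref{T:Joint} we quote one more fact. With $\gamma=(\alpha-1)/(2\alpha)$, for all $p\ge2$ and on every compact subset of $(0,\infty)\times\R$,
\begin{equation}\label{E:Holder}
\Norm{u(s,y)-u(s',y')}_p\le C\left(|s-s'|^\gamma+|y-y'|^{\alpha\gamma}\right).
\end{equation}
This is the moment estimate behind the H\"older continuity in \cite[Theorem 3.1]{CDh} for $\alpha=2$ and in \cite[Theorem 1.6]{CK} for $\alpha<2$.

Fix $a\in\{\rho\ne0\}^d$. Choose $R\in(0,1)$ and $\chi\in C_c^\infty(\{\rho\ne0\})$ with $0\le\chi\le1$ and $\chi=1$ on each $[a_j-4R,a_j+4R]$. Choose a compactly supported Lipschitz function $\psi:\R\to\R^d$ with $|\psi|\le1$ and $\psi_i(x_j)=\one_{\{i=j\}}$. For $0<\epsilon<t/2$, apply Section \ref{S:Drift} with
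\[
h=\psi(y)\frac{\chi(z)}{\rho(z)},\qquad b=\psi(y)\chi(z),\qquad\lambda=\epsilon^{-1}\one_{(t-\epsilon,t]} .
\]
Since $\int\lambda=1$, the bounds of Proposition \ref{P:Drift}(1) are uniform in $\epsilon$. Write $F_\theta=(u_\theta(t,x_j))_{j\le d}$ and $F=F_0$. Let $\partial F_\theta$ be the Jacobian matrix in $\theta$, and put $\Omega_0=\{|F-a|\le3R\}$.

\begin{lemma}\label{L:Jac}
For $|\theta|\le R$ and $p\ge2$, we have $\Norm{\one_{\Omega_0}(\partial F_\theta-I)}_p\le C\epsilon^\gamma$.
\end{lemma}

\begin{proof}
The field $V_\theta$ and its derivatives vanish up to time $t-\epsilon$. By \eqref{E:BDG}, the stochastic integrals in their equations are therefore $O(\epsilon^\gamma)$ in $\X$. Thus $u_\theta=u+U+O(\epsilon^\gamma)$, where $U=G\star(\lambda\,\theta\cdot b(u_\theta))$ satisfies $|U|\le R$.

Fix $j$. On $\Omega_0$ we have $\chi=1$ and $\chi'=0$ at the point $u(t,x_j)+U(s,y)$. Comparing $u_\theta(s,y)$ with this point by \eqref{E:Holder}, we get, for $t-\epsilon<s<t$ and $v$ as in \eqref{E:Der},
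\[
\Norm{\one_{\Omega_0}\left(\big[b_i(u_\theta)+\theta\cdot b'(u_\theta)v\big](s,y)-\one_{\{i=j\}}\right)}_p\le C\left(\epsilon^\gamma+|y-x_j|^{\alpha\gamma}\right).
\]
(For $|y-x_j|>1$ this holds because the left-hand side is bounded.) In \eqref{E:Der} at $(t,x_j)$, the bracket is integrated against the probability measure $\lambda(s)G(t-s,x_j-y)\,\ud s\,\ud y$. The lemma follows, since $\int_\R G(r,y)|y|^{\alpha\gamma}\ud y=Cr^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Joint}]
\Step{1} We prove smoothness near $a$. Let $\zeta\in C_c^\infty(B(a,R))$. It suffices to show that $\E[\zeta(F)e^{i\xi\cdot F}]$ decays faster than any power of $|\xi|$. Write $\xi=\mathbf e/\epsilon$ with $|\mathbf e|=1$ and $\epsilon<\min(R^2,t/2)$, and take $\theta=\sqrt\epsilon\,\vartheta\,\mathbf e$ with $\vartheta\in[0,1]$. Then
\[
\frac{\ud}{\ud\vartheta}(\xi\cdot F_\theta)=\epsilon^{-1/2}\,\Gamma,\qquad\Gamma:=\mathbf e\cdot(\partial F_\theta)\mathbf e .
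\]
Because $\sqrt\epsilon\,\lambda$ has $L^2$-norm one, $L_\theta$ and its $\vartheta$-derivatives are bounded in every $L^p(\Omega)$, uniformly in $\xi$. The same holds for $\Gamma$ and $\zeta(F_\theta)$.

Suppose that $\zeta(F_\theta)\ne0$ and $\Gamma<1/2$. Then either $|F_\theta-F|>2R$, or $\Omega_0$ occurs and $|\partial F_\theta-I|>1/2$ in operator norm. Both events have probability $O(\epsilon^k)$ for every $k$, by $\Norm{F_\theta-F}_p\le C\sqrt\epsilon$ and Lemma \ref{L:Jac}. Let $\Theta$ be a smooth function equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$, and take $\phi$ as in Section \ref{S:Single}. By \eqref{E:Girsanov},
\[
\E\left[\zeta(F)e^{i\xi\cdot F}\right]=\int_0^1\E\left[e^{i\xi\cdot F_\theta}\,\phi(\vartheta)L_\theta\,\zeta(F_\theta)\,\Theta(\Gamma)\right]\ud\vartheta+O(\epsilon^k).
\]
The integrand vanishes unless $\Gamma\ge1/4$, so each integration by parts in $\vartheta$ gains a factor $\sqrt\epsilon=|\xi|^{-1/2}$. This gives the required decay.

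\Step{2} We prove positivity. Let $a$ be in the support of the law of $F$, and let $K=\{|\theta|\le R\}$. By Sobolev embedding, $F_\theta$ and $\log L_\theta$ have versions that are smooth in $\theta\in K$. As $\epsilon\to0$, the field $\one_{\Omega_0}(\partial F_\theta-I)$ tends to zero in $L^p(\Omega\times K)$, while its $\theta$-derivatives stay bounded there. The Gagliardo--Nirenberg inequality with $p>d$ shows that its supremum over $K$ tends to zero in probability. Since $\bbP(|F-a|<R/4)>0$, we can fix $\epsilon$ such that
\[
\Omega_1=\Big\{|F-a|<R/4,\ \ \sup_{\theta\in K}|\partial F_\theta-I|\le1/2\Big\}
\]
has positive probability.

On $\Omega_1$, the map $\theta\mapsto F_\theta$ is $3/2$-Lipschitz on $K$. Its image contains $B(a,R/4)$, because for $z$ in this ball $\theta\mapsto\theta+z-F_\theta$ is a contraction of $K$ into itself. So the preimage of a Borel set $B\subseteq B(a,R/4)$ has Lebesgue measure at least $(2/3)^d|B|$. Integrating \eqref{E:Girsanov} over $K$, we obtain
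\[
|K|\,\bbP(F\in B)=\E\int_KL_\theta\one_B(F_\theta)\,\ud\theta\ge(2/3)^d\,\E\Big[\one_{\Omega_1}\min_{\theta\in K}L_\theta\Big]\,|B| .
\]
The last expectation is positive, so the density is bounded away from zero near $a$.
\end{proof}

\end{document}
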